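# Identifying Latent Causal Structure from a Fixed Number of Environments via LINE

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper asks how many environments are needed to learn a linear causal model on $d$ latent variables from an unknown linear mixture, when the edge weights change between environments and no intervention targets are given. The existing guarantee for this model uses $d$ environments and non-Gaussian noise. We show that the answer depends on local overlaps in the graph rather than on $d$. For non-Gaussian noise we find the exact number of environments required by every directed acyclic graph. We also propose LINE (Loading INtersection and Elimination), a polynomial-time procedure that needs $m+1$ environments when any two nodes are joined by at most $m$ directed paths of length at most two. For Gaussian noise, $\Theta(c^2)$ environments are necessary and sufficient for the class of graphs in which any two nodes have at most $c$ common neighbours. In particular, forests of any size and degree require exactly two environments with non-Gaussian noise and exactly five with Gaussian noise.

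## 1 Introduction

Causal representation learning (CRL) seeks latent causal variables, and the graph linking them, from measurements that mix those variables. One distribution does not determine them, so data are collected in several environments, such as cell lines, hospitals or experimental regimes. Environments are often the scarce resource: a study may have many samples and many latent variables, but only a handful of conditions.

The available theory asks for more. With $d$ latent variables and general changes between environments, the guarantee of Jin and Syrgkanis (2024) uses $d$ environments. Suitable multi-node interventions lower the count to order $\log d$ (Bing et al., 2024; Lee et al., 2026). Both counts grow with the dimension.

Gu, Liao and Cai (2026) found that this growth is avoidable in factor models. Their ATLAS procedure recovers invariant loadings by intersecting environment-specific loading spaces, and two sufficiently different environments can be enough. We apply this idea to each node of a causal graph. The loadings of the exogenous noises change across environments, but the loadings of a node and its children always span a space containing that node's mixing vector. It suffices that the intersection of these spaces be as small as the graph allows, which takes much less variation than exciting all the parents of every node. This lets us address the following question:

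> *How many environments does a latent causal graph require?*

### 1.1 The problem under study

**Multi-environment linear causal model.** In environment $e\in[K]$ we observe the law of

$$X^{(e)}=HZ^{(e)},\qquad Z^{(e)}=A^{(e)}Z^{(e)}+\varepsilon^{(e)}.\tag{1}$$

The mixing matrix $H=[h_1,\dots,h_d]\in\mathbb R^{p\times d}$ has rank $d\ge2$. The weight $A^{(e)}_{ij}$ is zero unless $j\to i$ is an edge of an unknown directed acyclic graph (DAG) $\mathcal G$. The noise coordinates are independent and centred, with positive finite variances, and their laws may depend on $e$. In the *non-Gaussian case*, at most one coordinate in each environment is Gaussian. In the *Gaussian case*, all are.

**Unavoidable ambiguity.** Let $\overline{\mathrm{ch}}(j)$ consist of $j$ and its children. Following Varıcı et al. (2023), $j$ *surrounds* $l\ne j$ if $\overline{\mathrm{ch}}(l)\subseteq\overline{\mathrm{ch}}(j)$. One may then add a multiple of $Z_j$ to $Z_l$ without changing the graph.

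In the non-Gaussian case, two models are *equivalent* if, after relabelling nodes, their graphs agree and $H'=HR$, where $R_{lj}\ne0$ only if $l=j$ or $j$ surrounds $l$. In the Gaussian case, the graphs need only be Markov equivalent, and $j$ may surround $l$ in any Markov equivalent DAG. No number of environments removes these ambiguities (Jin and Syrgkanis, 2024; Draisma and Zwiernik, 2017).

**Identification goal.** The *parameters* are the edge weights, together with the noise variances in the Gaussian case. We say that $K$ environments *identify a class* of DAGs if, after a Lebesgue-null set of parameters is deleted for each DAG, any two models with graphs in the class and the same observed laws are equivalent. They *identify $\mathcal G$ outright* if this holds whenever one graph is $\mathcal G$ and the other is arbitrary. No genericity is imposed on $H$.

### 1.2 New contributions

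- For non-Gaussian noise, we give a formula for the number of environments that identifies each DAG outright (Theorem 2). Even a dense random DAG needs only $O(\log d)$ (Proposition 1).
- LINE recovers the model in polynomial time under an explicit local condition. Its number of environments is optimal for the corresponding class (Theorem 1), and it is stable under estimation error (Theorem 4).
- For Gaussian noise, we prove dimension-free upper bounds and lower bounds of the same order (Theorem 3). To our knowledge, these are the first guarantees for Gaussian models (1) with freely changing weights in which the count does not grow with $d$.

The table gives the smallest $K$ that identifies each class. Cycles and neighbours refer to the skeleton.

| Class of DAGs | Non-Gaussian | Gaussian |
|---|---|---|
| Forests, or no cycle of length 3 or 4 ($d\ge3$) | $2$ | $5$ |
| At most $c\le d-2$ common neighbours per pair | $c+2$ | between $\lfloor (c+4)^2/4\rfloor-1$ and $(c+2)(c+3)$ |
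| All DAGs | $d$ | $\Theta(d^2)$ |

### 1.3 Related work and comparisons

The closest work is Jin and Syrgkanis (2024), who study (1) with non-Gaussian noise. Their theorem is stated for $K\ge d$. Its non-degeneracy assumption requires the incoming weights of each node to affinely span the whole parent space, which forces $K$ to exceed the largest in-degree. Their algorithm also starts from independent component analysis (ICA) and uses intersections: it first reconstructs the full row space of each node and then intersects these spaces. With few environments those row spaces cannot be reconstructed. Our Assumption 1 is implied by theirs and permits unbounded degrees. Chen et al. (2025) weaken their noise assumptions.

Under interventions, linear CRL is identified with $d$ single-node environments (Squires et al., 2023) or $d$ multi-node environments (Varıcı et al., 2024). Lee et al. (2026) obtain finite-sample recovery from order $\log d$ unknown multi-node interventions. For nonlinear mixing, Ng et al. (2025) use general environments in a number growing with $d$, and Cao et al. (2026) reach $\lceil\log_2(d+1)\rceil$ with paired samples. These models differ from (1), so their results and ours do not imply one another. Few environments are also known to help when the causal variables are observed (Montagna and Locatello, 2026), independent (Bi et al., 2026), or only rescaled between domains (Xu et al., 2026).

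We borrow the intersection principle from Gu et al. (2026), and its computation by averaged projectors from that paper and Feng et al. (2018). The column matching adapts LiNGAM (Shimizu et al., 2006). The Gaussian symmetry group was determined by Draisma and Zwiernik (2017). Using one extra environment to pass from local to global uniqueness parallels an argument for secant varieties (Casarotti and Mella, 2023).

### 1.4 Road map and notation

Section 2 states the identification results, Section 3 presents LINE, and Section 4 gives its error bound. Section 5 discusses limitations. All proofs are in the appendices.

**Notation.** We write $\mathrm{pa}$, $\mathrm{ch}$ and $\mathrm{de}$ for parents, children and descendants; a bar adds the node itself. The set $\mathrm{sur}(j)$ contains the nodes that $j$ surrounds, and $N[a]$ contains $a$ and its neighbours. A *mediator* of $(j,i)$ is a node $l$ with $j\to l\to i$. We set

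$$B^{(e)}=I-A^{(e)},\qquad L^{(e)}=H(B^{(e)})^{-1},$$

so that $X^{(e)}=L^{(e)}\varepsilon^{(e)}$. The columns of $L$ indexed by $S$ form $L_S$, and $L^+$ is the pseudoinverse. The standard basis vectors are $u_j$, the matrix units are $E_{ab}$, and $\|\cdot\|$ is the spectral norm.

## 2 Identification and environment complexity

### 2.1 Identifying the model under non-Gaussian noise

The first assumption asks for variation only among edges that complete short paths from a common source.

**Assumption 1 (Local heterogeneity).** For all $j\ne i$, with $J=\overline{\mathrm{ch}}(j)\cap\mathrm{pa}(i)$, the vectors $(A^{(e)}_{il})_{l\in J}$, $e\in[K]$, affinely span $\mathbb R^J$.

Here $|J|$ counts the directed paths of length at most two from $j$ to $i$. Let $m(\mathcal G)$ be its largest value. If $K\ge m(\mathcal G)+1$, Assumption 1 holds for almost all weights.

**Theorem 1.** Consider the non-Gaussian case.

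*(Identification.)* Under Assumption 1, Algorithm 1 recovers the model up to equivalence from the exact ICA loadings, using polynomially many arithmetic operations. Hence two models satisfying Assumption 1 with the same observed laws are equivalent.

*(Sharpness.)* For $1\le m\le d-1$, the class $\{\mathcal G:m(\mathcal G)\le m\}$ is identified by $K$ environments if and only if $K\ge m+1$.

An individual graph can need far fewer environments, because a mediator may be pinned down by any of its children. To quantify this, put

$$\Gamma_j(l)=\overline{\mathrm{ch}}(l)\setminus\overline{\mathrm{ch}}(j),\qquad \Gamma_j(Y)=\bigcup_{l\in Y}\Gamma_j(l),$$

and define, with empty maxima equal to zero,

$$\kappa_1=\max_j\ \max_{\emptyset\ne Y\subseteq\mathrm{de}(j)\setminus\mathrm{sur}(j)}\frac{|Y|}{|\Gamma_j(Y)|},\qquad \kappa_2=\max_{j\to i}\,|\overline{\mathrm{pa}}(i)\cap\mathrm{sur}(j)|.$$

**Theorem 2 (Exact threshold).** In the non-Gaussian case, $K$ environments identify $\mathcal G$ outright if and only if

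$$K\ge K^\star(\mathcal G):=1+\max\{1,\lfloor\kappa_1\rfloor,\kappa_2\}.$$

Below this threshold, even the number of edges is not identified.

**Remark 1.** A complete DAG has $K^\star=d$, so the count of Jin and Syrgkanis is optimal in the worst case. The chain $1\to2\to3$ has $K^\star=3$, although two environments identify it among forests. The third environment distinguishes it from a triangle. In general $K^\star\le m(\mathcal G)+2$, by (6) below.

**Proposition 1 (Random DAGs).** Include each edge $j\to i$, $j<i$, independently with probability $q\in(0,1/2]$. For a universal constant $C$, with probability at least $1-2/d$,

$$K^\star(\mathcal G)\le 2+C\,\frac{\log d}{\log(1/q)}.$$

For $q=d^{-\alpha}$ with $0<\alpha<1$, a fixed number of environments therefore suffices while the degrees grow like $d^{1-\alpha}$.

### 2.2 Identifying the model under Gaussian noise

With Gaussian noise ICA is unavailable, and each environment reveals only a covariance matrix. Let $\mathcal C_c$ be the class of DAGs on $d$ nodes in which any two distinct nodes have at most $c$ common neighbours. It contains all DAGs of maximum degree at most $c$.

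**Theorem 3.** Consider the Gaussian case.

(a) Any $K\ge(c+2)(c+3)$ environments identify $\mathcal C_c$. Any $K\ge2c+3$ identify its triangle-free subclass.

(b) If $d\ge c+2$, identifying $\mathcal C_c$ requires $K\ge\lfloor(c+4)^2/4\rfloor-1$.

(c) If $d\ge3$, the class of DAGs whose skeleton has no cycle of length three or four is identified if and only if $K\ge5$. The same holds for forests.

**Remark 2.** The proof again intersects environment-specific subspaces. Each environment admits a space of infinitesimal changes of latent basis that preserve its conditional independences. We show that a few such spaces intersect in exactly the unavoidable changes.

## 3 Method

### 3.1 Intersecting the loading spaces

ICA determines $L^{(e)}$ up to the order and scale of its columns. Once the columns are matched across environments, we can compute

$$\mathcal V(S)=\bigcap_{e=1}^K\mathrm{col}(L^{(e)}_S)=\ker(I-\bar P_S),$$

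where $\bar P_S$ is the average of the orthogonal projectors onto the spaces $\mathrm{col}(L_S^{(e)})$.

The identity $H=L^{(e)}B^{(e)}$ gives

$$\mathrm{col}\big(L^{(e)}_{\overline{\mathrm{ch}}(j)}\big)=\mathrm{col}\big[h_j,\ L^{(e)}_{\mathrm{ch}(j)}\big].$$

Thus $h_j$ is an invariant loading in the sense of Gu et al. (2026), and the children supply the heterogeneous loadings. For the chain $1\to2\to3$ and $j=1$, these spaces are the planes spanned by $h_1$ and $h_2+A^{(e)}_{32}h_3$. Two distinct such planes meet in the line through $h_1$.

### 3.2 Eliminating the non-children

The children are unknown, so we search for them. Label the nodes in a topological order. Call $S\subseteq\{j+1,\dots,d\}$ *sufficient for $j$* if

$$\dim\mathcal V(S\cup\{j\})>\dim\mathcal V(S).$$

**Algorithm 1 (LINE).**

1. Obtain $L^{(e)}$ by ICA in each environment, and form $T^{(e)}=(L^{(e)})^+L^{(1)}$.
2. Permute the columns of each $L^{(e)}$ so that $T^{(e)}$ has a nonzero diagonal. Relabel the nodes so that all $T^{(e)}$ are lower triangular.
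3. For each $j$, start from $S=\{j+1,\dots,d\}$. For $i=j+1,\dots,d$ in this order, delete $i$ if $S\setminus\{i\}$ is sufficient for $j$.
4. Report the remaining set $S$ as the children of $j$. Report as its mixing vector the leading eigenvector of the projector onto $\mathcal V(S\cup\{j\})$ minus the projector onto $\mathcal V(S)$.

The algorithm computes $K$ bipartite matchings and $O(d^2)$ intersections.

## 4 Theory

We next allow errors in the ICA step. Normalize the columns of $L^{(e)}$ to unit length. Suppose $\|\hat L^{(e)}-L^{(e)}\|\le\delta$ for every $e$, for some order and signs of the columns.

Let $\sigma$ be the smallest singular value of the matrices $L^{(e)}$, and $\tau$ the smallest modulus of a nonzero entry of the matrices $T^{(e)}$. Let $\epsilon^2$ be the smallest nonzero eigenvalue of $I-\bar P_S$ over the sets examined in the noiseless run.

The empirical algorithm sets entries of $\hat T^{(e)}$ of modulus below $\lambda_1$ to zero. It estimates $\mathcal V(S)$ by the eigenvectors of the estimate of $I-\bar P_S$ with eigenvalue at most $\lambda_2^2$.

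**Theorem 4.** Suppose Assumption 1 holds and $\delta\le\sigma/2$. Put $\delta_1=2\delta(1+\max_e\|T^{(e)}\|)/\sigma$. If

$$\delta_1<\lambda_1<\tau-\delta_1,\qquad \delta/\sigma<\lambda_2<\epsilon-\delta/\sigma,$$

then LINE returns the true graph. For each node, the sine of the angle between its estimated mixing vector and the noiseless output is at most $8\delta/(\sigma\epsilon)$.

For a fixed model, any root-$n$ consistent ICA estimator and $\lambda_1=\lambda_2=n^{-1/4}$ thus give consistent graph recovery and root-$n$ recovery of $H$ up to equivalence.

## 5 Extensions and Discussion

**Computation.** LINE runs in polynomial time with $m(\mathcal G)+1$ environments. The decoder in the proof of Theorem 2 searches over subsets, and Theorem 3 supplies no efficient algorithm. We do not know whether their thresholds can be attained in polynomial time.

**Gaussian thresholds.** The bounds in Theorem 3(a) and (b) differ by a factor approaching four. They concern classes of graphs; an exact Gaussian formula for each graph remains open. Since the proof of (a) uses only covariances, it also applies to other noise laws, with the Gaussian notion of equivalence.

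**Strength of heterogeneity.** Our results require the weights to change throughout the graph. They therefore do not conflict with lower bounds for single-node interventions. The gaps $\tau$ and $\epsilon$ can shrink with $d$, so we make no claim of a dimension-free sample size.

# Appendix

## A Organization and standard facts

Appendix B proves the non-Gaussian identification results, Appendix C proves Theorem 3, and Appendix D proves Theorem 4. We use the following facts.

**(F1) ICA** (Comon, 1994). Suppose $L\varepsilon$ and $L'\varepsilon'$ have the same law, both matrices have full column rank, and both noise vectors are as in the non-Gaussian case. Then $L'$ equals $L$ up to permutation and scaling of columns.

**(F2) Generic rank.** A matrix whose nonzero entries are independent indeterminates has full column rank if every set of columns has nonzero entries in at least as many rows. This follows from Hall's theorem and the determinant expansion. It remains true if at most one entry in each row is fixed at $1$, since rows can be rescaled.

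**(F3) Generic smoothness** (Harris, 1992, Lecture 14). Let $\Psi$ be a polynomial map with rational coefficients. The real polynomials vanishing on its image are spanned by such polynomials with rational coefficients. If the coordinates of $\xi$ are algebraically independent over $\mathbb Q$, the common kernel of their differentials at $\Psi(\xi)$ is the image of $d\Psi(\xi)$.

## B Proofs for Section 2.1

### B.1 Alignment and intersections

**Lemma 1.** Suppose no edge has the same weight in all environments. Then Step 2 matches the columns correctly, and the orders it permits are exactly the topological orders of $\mathcal G$.

*Proof.* With the true labels and scales, $T^{(e)}=B^{(e)}(B^{(1)})^{-1}$. Its diagonal is one, and an off-diagonal entry $(i,j)$ vanishes unless $j$ is an ancestor of $i$. Its nonzero entries therefore contain exactly one perfect matching, the diagonal. Column scalings do not affect this pattern.

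If the edge $j\to i$ is the only directed path from $j$ to $i$, then $T^{(e)}_{ij}=A^{(1)}_{ij}-A^{(e)}_{ij}$, which is nonzero for some $e$. Such edges generate the ancestor relation. ∎

From now on, $1,\dots,d$ is a topological order. Since $Hx=L^{(e)}B^{(e)}x$,

$$\mathcal V(S)=H\,V(S),\qquad V(S)=\{x:(B^{(e)}x)_i=0\text{ for all }i\notin S\text{ and all }e\}.\tag{2}$$

Let $S\subseteq\{j+1,\dots,d\}$. By triangularity, each $x\in V(S\cup\{j\})$ vanishes before $j$ and satisfies $(B^{(e)}x)_j=x_j$. Hence

$$S\text{ is sufficient for }j\iff\text{some }x\in V(S\cup\{j\})\text{ has }x_j\ne0.\tag{3}$$

Taking $x=u_j$ shows that every $S\supseteq\mathrm{ch}(j)$ is sufficient.

### B.2 Proof of Theorem 1: identification

Lemma 1 applies under Assumption 1. Fix $j$, and let $x$ vanish before $j$. Let $k>j$, and suppose that $x$ vanishes at all non-children of $j$ strictly between $j$ and $k$. With $J=\overline{\mathrm{ch}}(j)\cap\mathrm{pa}(k)$, we then have

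$$(B^{(e)}x)_k=x_k-\sum_{l\in J}A^{(e)}_{kl}x_l.$$

By Assumption 1,

$$(B^{(e)}x)_k=0\text{ for all }e\quad\Longrightarrow\quad x_k=0\text{ and }x_J=0.\tag{4}$$

Suppose all decisions before $i$ were correct. If $i$ is not a child of $j$, then $S\setminus\{i\}\supseteq\mathrm{ch}(j)$, so $i$ is deleted.

If $i$ is a child, take $x\in V((S\setminus\{i\})\cup\{j\})$. Apply (4) to the non-children between $j$ and $i$ in increasing order, and then to $i$. At the last step $j\in J$, so $x_j=0$. By (3), $i$ is kept. Thus the final set is $\mathrm{ch}(j)$.

Now take $x\in V(\overline{\mathrm{ch}}(j))$ and apply (4) to all non-children after $j$. It shows that $x$ vanishes at these nodes and at every child of $j$ that has a child outside $\mathrm{ch}(j)$. Conversely, $B^{(e)}u_l$ is supported on $\overline{\mathrm{ch}}(l)$. Therefore

$$V(\overline{\mathrm{ch}}(j))=\mathrm{span}\{u_l:l\in\mathrm{sur}(j)\cup\{j\}\}.\tag{5}$$

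Step 4 returns $Hx$ with $x$ in this space and $x_j\ne0$. The output is thus $HR$, where $R$ is triangular and invertible and has the permitted support. Such matrices form a group, because surrounding is transitive. Two models with the same output are consequently equivalent. ∎

### B.3 Proof of Theorem 2

Stack $B^{(1)},\dots,B^{(K)}$ into a matrix $\mathbf B$ with rows indexed by $(i,e)$. Call the weights *general* if every minor of $\mathbf B$ that is not the zero polynomial is nonzero. This excludes a null set.

Fix $j$ and write $C=\mathrm{ch}(j)$. Restrict attention to rows $(i,e)$ with $i>j$. Let $U$ be the span of the columns $l>j$. For $S\subseteq\{j+1,\dots,d\}$, let $\mathcal E_S$ be the space of vectors supported on rows with $i\in S$. Column $j$ is a vector $b\in\mathcal E_C$ whose entries are free parameters. By (2), the observable score

$$\rho(S):=K|S|-\dim\mathcal V(S)$$

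equals $\dim(\mathcal E_S+U)-\dim U$.

**Step 1. The children minimize the score.** Let the weights be general. By (3), $S$ is sufficient exactly when $b\in\mathcal E_S+U$. This says that, on the rows outside $S$, appending column $j$ to the later columns leaves their rank $r$ unchanged.

All minors of size $r+1$ of the augmented matrix then vanish, and so vanish identically. The same membership therefore holds for every $b\in\mathcal E_C$, with the later columns fixed. Thus $\mathcal E_C\subseteq\mathcal E_S+U$.

It follows that $C$ minimizes $\rho$ among sufficient sets, and that every minimizer $S$ satisfies $\mathcal E_S+U=\mathcal E_C+U$.

**Step 2. The minimizer is unique when $K\ge K^\star$.** Every nonempty $Y\subseteq\{j+1,\dots,d\}\setminus\mathrm{sur}(j)$ satisfies $|Y|<K|\Gamma_j(Y)|$. For sets of descendants, this is the inequality $K>\kappa_1$. Each non-descendant in $Y$ contributes itself to $\Gamma_j(Y)\setminus\Gamma_j(Y\cap\mathrm{de}(j))$, so the general case follows from $K\ge2$.

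Consider the submatrix of $\mathbf B$ with rows $i>j$, $i\notin C$, and columns $l>j$. The columns in $\mathrm{sur}(j)$ are zero. By (F2) and the strict inequality, the other columns are independent, even after any one row is deleted. This has two consequences:

- $V(C)=\mathrm{span}\{u_l:l\in\mathrm{sur}(j)\}$, so (5) holds.
- The column space of the submatrix contains no standard basis vector.

Let $\mathcal E_S+U=\mathcal E_C+U$. The second consequence gives $S\subseteq C$. If $i\in C\setminus S$, then $\mathcal E_{\{i\}}\subseteq\mathcal E_S+U$, so the map $x\mapsto((B^{(e)}x)_i)_{e\in[K]}$ sends $V(C)$ onto $\mathbb R^K$. But its rank is at most $|\overline{\mathrm{pa}}(i)\cap\mathrm{sur}(j)|\le\kappa_2<K$. Hence $S=C$.

**Step 3. Sufficiency.** Take two models with general weights and the same laws, the first with graph $\mathcal G$. The difference between an edge's weights in two environments is, up to sign, a $2\times2$ minor of $\mathbf B$. So (F1) and Lemma 1 give the models a common labelling, topological order and score.

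Step 1 applies to both models, and Step 2 applies to the first. Their child sets therefore agree. Moreover, $h'_j\in\mathcal V(\overline{\mathrm{ch}}(j))$ for every $j$. By (5), the models are equivalent.

**Step 4. Necessity.** Let $K<K^\star$. We find $j$ and a set $C'\subseteq\{j+1,\dots,d\}$ with $|C'|=|C|\pm1$ and $\mathcal E_{C'}+U=\mathcal E_C+U$ for almost all later columns.

- Suppose $K=1$. Then $U$ is the whole space. Take $j=1$ and add or remove one child.
- Suppose $K\le\kappa_2$. Choose $j\to i$ and $K$ nodes in $\overline{\mathrm{pa}}(i)\cap\mathrm{sur}(j)$. Their columns lie in $\mathcal E_C$ and form a nonsingular matrix on the $K$ rows of $i$. Take $C'=C\setminus\{i\}$.
- Suppose $2\le K\le\kappa_1$. Choose $j$ and a minimal nonempty $Y\subseteq\mathrm{de}(j)\setminus\mathrm{sur}(j)$ with $|Y|\ge K|\Gamma_j(Y)|$. Minimality gives equality here and Hall's condition for all subsets. By (F2), the columns $Y$ form a nonsingular matrix on the rows of $\Gamma_j(Y)$. They vanish on the other rows outside $C$. Take $C'=C\cup\{i\}$ with $i\in\Gamma_j(Y)$.

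Let $\mathcal G'$ be obtained by giving $j$ the children $C'$, and fix any null exceptional sets for the two graphs. By Fubini's theorem, we can choose all weights outside column $j$ so that the equality of spaces holds and both exceptional sections are null.

The linear space $\{(b,b')\in\mathcal E_C\times\mathcal E_{C'}:b'-b\in U\}$ projects onto both factors. It therefore contains a pair with both members non-exceptional. Write $b'-b=\mathbf Bx$ with $x$ supported after $j$, and put $R=I+xu_j^\top$. The model with matrices $HR$ and $B^{(e)}R$, and unchanged noise, has graph $\mathcal G'$ and the same observed laws. ∎

**Sharpness in Theorem 1.** A complete DAG on $m+1$ nodes, with the other nodes isolated, has $m(\mathcal G)=\kappa_2=m$. For $K\le m$, Step 4 confuses it with a subgraph, which is in the same class. Taking $m=1$ and $m=c+1$ also gives the non-Gaussian column of the table, since $m(\mathcal G)\le1$ in its first row and $m(\mathcal G)\le c+1$ in its second. ∎

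### B.4 Proof of Proposition 1

Define the load

$$\ell_{ji}=\sum_{l:\,j\to l\to i}\frac1{\max\{1,|\Gamma_j(l)|\}},\qquad \ell=\max_{j<i}\ell_{ji}.$$

For a set $Y$ in the definition of $\kappa_1$, the non-children of $j$ in $Y$ lie in $\Gamma_j(Y)$. Let each child $l\in Y$ spread one unit of mass evenly over $\Gamma_j(l)$. No node receives more than $\ell$, so $\kappa_1\le1+\ell$. Each surrounded mediator contributes one to a load, so also $\kappa_2\le1+\ell$. Thus

$$K^\star\le2+\ell.\tag{6}$$

Put $w=\lceil48\log d/q\rceil$. By Chernoff's bound, with probability at least $1-d^{-2}$, every $j$ has at most $3qs/2$ children among the last $s$ nodes, for all $s\ge w$.

Fix $j<i$ and condition on such a child set. The terms of $\ell_{ji}$ indexed by children $l$ are independent and lie in $[0,1]$. Suppose $n_l$ non-children of $j$ come after $l$. Since

$$\frac1{\max(1,N)}\le\frac2{1+N},\qquad \mathbb E\,\frac1{1+\mathrm{Bin}(n-1,q)}\le\frac1{nq},$$

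the term for $l$ has mean at most $\min(q,2/n_l)$.

Children with $d-l<w$ contribute at most $3q^2w/2$ in total. Those with $2^rw\le d-l<2^{r+1}w$ have $n_l\ge(d-l)/4$, and contribute at most $24q$. The conditional mean of $\ell_{ji}$ is therefore at most $\mu=C_1q\log d$.

Take $k=C\log d/\log(1/q)$ with $C$ large. Chernoff's bound gives

$$\Pr(\ell_{ji}\ge k)\le(\mathrm e\mu/k)^k\le q^{k/2}\le d^{-3}.$$

A union bound and (6) finish the proof. ∎

## C Proofs for Section 2.2

### C.1 Step 1. Linearizing the conditional independences

For weights and variances $\theta=(A,\omega)$, put $B=I-A$ and $\Sigma(\theta)=B^{-1}\mathrm{diag}(\omega)B^{-\top}$. This map is polynomial, and regression on parents gives it a smooth left inverse. Its image $\mathcal M$ is therefore an embedded submanifold of the positive definite cone. Two DAGs are Markov equivalent exactly when they have the same $\mathcal M$.

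For nonadjacent $j<i$, write $P=\mathrm{pa}(i)$ and

$$f_{ij}(\Sigma)=\Sigma_{ij}-\Sigma_{iP}\Sigma_{PP}^{-1}\Sigma_{Pj}.$$

A positive definite matrix lies in $\mathcal M$ exactly when all the $f_{ij}$ vanish.

Let $\mathcal I$ contain the diagonal positions and the positions $(a,b)$ such that $b$ surrounds $a$ in some Markov equivalent DAG. Let $\mathfrak a$ be the space of matrices supported on $\mathcal I$. Congruence by an invertible diagonal matrix, or by $I+sE_{ab}$ for an off-diagonal $(a,b)\in\mathcal I$, preserves $\mathcal M$. Hence $\Delta\Sigma+\Sigma\Delta^\top$ is tangent to $\mathcal M$ whenever $\Delta\in\mathfrak a$.

Let $\phi_{ij}(\theta;\Delta)$ be the derivative of $f_{ij}$ at $\Sigma(\theta)$ in the direction $\Delta\Sigma+\Sigma\Delta^\top$. Define

$$\mathcal F(\theta)=\{\Delta:\phi_{ij}(\theta;\Delta)=0\text{ for all nonadjacent }j<i\}\supseteq\mathfrak a.$$

Let $\eta=\sum_a\gamma_aZ_a$ be the residual of $Z_j$ on $Z_P$. Thus $\gamma_j=1$ and $\gamma$ is supported on $P\cup\{j\}$. We have $f_{ij}=\mathrm{Cov}(\varepsilon_i,\eta)$. Both residuals are orthogonal to $Z_P$, so changes in their regression coefficients have no first-order effect. The coefficient of $\Delta_{ab}$ in $\phi_{ij}$ is therefore

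$$B_{ia}\mathrm{Cov}(Z_b,\eta)+\gamma_a\mathrm{Cov}(Z_b,\varepsilon_i).\tag{7}$$

Expand $\phi_{ij}((tA,\omega);\Delta)=\sum_{r\ge0}t^r\phi^r_{ij}(\theta;\Delta)$ near $t=0$. A position *appears* in one of these linear forms if its coefficient is not the zero function of $\theta$.

**Lemma 2.** The coefficients of the off-diagonal positions appearing in $\phi_{ij}$ are linearly independent functions of $\theta$. The same holds for each $\phi^r_{ij}$.

*Proof.* Rescale each $Z_a$ by $D_a>0$. This acts on $\theta$, commutes with $A\mapsto tA$, and multiplies (7) by $D_iD_jD_b/D_a$. Different off-diagonal positions give different characters of the scaling group. Nonzero eigenfunctions with different characters are linearly independent. ∎

### C.2 Step 2. The maximum invariant subspace

**Proposition 2.** Let $\mathcal G\in\mathcal C_c$. Suppose $K_0\ge c^2+5c+5$, or suppose $\mathcal G$ is triangle-free and $K_0\ge2c+2$. For algebraically independent parameters,

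$$\bigcap_{e=1}^{K_0}\mathcal F(\theta^{(e)})=\mathfrak a.$$

*Proof.* Let $\mathcal S_0$ be the set of positions outside $\mathcal I$. Obtain $\mathcal S_{r+1}$ from $\mathcal S_r$ by removing every position that appears in some $\phi^r_{ij}$. We show that $\mathcal S_3$ is empty, and that at most $s_r$ positions of $\mathcal S_r$ appear in each $\phi^r_{ij}$, where

$$s_0=2,\qquad s_1=2c,\qquad s_2=c^2+3c+3.$$

With weights $tA$, an off-diagonal covariance is $O(t)$ for adjacent nodes and $O(t^2)$ for nonadjacent nodes. Moreover,

$$\begin{aligned}
\gamma_a&=-\Sigma_{aj}/\omega_a+O(t^2)&&(a\in P),\\
\mathrm{Cov}(Z_b,\eta)&=0&&(b\in\overline{\mathrm{pa}}(i)),\\
\mathrm{Cov}(Z_b,\eta)&=\Sigma_{bj}+O(t^2)&&(b\notin\overline{\mathrm{pa}}(i)),\\
\mathrm{Cov}(Z_b,\varepsilon_i)&=\omega_i(\mathbf 1\{b=i\}+tA_{bi})+O(t^2).
\end{aligned}$$

The last covariance is exactly zero for $b<i$.

*Order zero.* We have $\phi^0_{ij}=\omega_j\Delta_{ij}+\omega_i\Delta_{ji}$. Thus $s_0=2$ is valid, and $\mathcal S_1$ contains only adjacent pairs.

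*Order one.* By (7), the adjacent positions appearing in $\phi^1_{ij}$ are exactly the following:

- $(a,i)$ and $(a,j)$, for each parent $a$ of $i$ adjacent to $j$;
- $(i,b)$ and $(j,b)$, for each common child $b$.

There are at most $2c$. Consequently $(a,b)$ is removed if $a$ is a non-collider on a path $b-a-k$ with $b,k$ nonadjacent. It is also removed if $a\to b\leftarrow k$ with $a,k$ nonadjacent.

Let $(a,b)\in\mathcal S_2$. If $b\to a$, the first rule forces every child of $a$ to be a child of $b$, so $(a,b)\in\mathcal I$, a contradiction. The two rules therefore give

$$a\to b,\qquad N[a]\subseteq N[b],\qquad \mathrm{pa}(b)\subseteq N[a].\tag{8}$$

In particular, $a$ has at most $c+1$ neighbours.

*Order two: counting.* Fix $i,j$. At most $2(c+1)$ positions of $\mathcal S_2$ have $a\in\{i,j\}$. Any other position appearing in $\phi^2_{ij}$ has $a\in P$, and then $b\in N[i]$ by (8). There are three cases.

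- If $b\in P$, the coefficient (7) vanishes.
- If $b=i$, then $P\subseteq N[a]$, so $|P|\le c+1$. This gives at most $c+1$ positions.
- Suppose $b$ is a child of $i$. If $b$ is not adjacent to $j$, neither is $a$, and (7) is $O(t^3)$. Otherwise $b$ is a common neighbour of $i,j$, and $a$ is a common neighbour of $i,b$. This gives at most $c^2$ positions.

The total is at most $s_2$.

*Order two: exhaustion.* Fix $(a,b)\in\mathcal S_2$.

First suppose a mediator $v$ of $(a,b)$ has a parent $k\notin N[a]$. Put nonzero weights only on $k\to v$ and $v\to b$. In the constraint for $\{a,k\}$, whichever node comes first, the coefficient of $\Delta_{ab}$ is $t^2A_{bv}A_{vk}\omega_k$. So $(a,b)$ appears at order two.

Next suppose a mediator $v$ is nonadjacent to another parent $k$ of $b$. By (8), $k$ is a parent of $a$ or another mediator. Exchanging the two mediators if necessary, assume $k<v$. Put nonzero weights only on $a\to v$ and $k\to b$. The coefficient of $\Delta_{ab}$ in $\phi_{vk}$ is $-t^2A_{va}A_{bk}\omega_k$. Again $(a,b)$ appears at order two.

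If neither case holds, let $Q$ consist of $a$, $b$ and their mediators. Failure of the second case makes $Q$ a clique. Together with (8), it also makes every parent of $a$ a parent of every member of $Q$. Failure of the first case, with (8), shows that members of $Q$ have no other parents outside $Q$.

The conditional densities of the nodes in $Q$ thus multiply to an arbitrary linear Gaussian conditional law of $Z_Q$ given $Z_{\mathrm{pa}(a)}$. We may reorder $Q$ with $a$ last without changing $\mathcal M$. This creates no cycle, since a path can enter $Q$ only through $\mathrm{pa}(a)$. By (8), the children of $a$ outside $Q$ are children of $b$. So $b$ surrounds $a$ in the new DAG, contradicting $(a,b)\notin\mathcal I$.

Thus $\mathcal S_3=\emptyset$. In a triangle-free graph an edge has no mediators, so the last argument already gives $\mathcal S_2=\emptyset$.

*Choosing the environments.* We use backward induction on $r$. Suppose some environments give an injective system of equations on matrices supported on $\mathcal S_{r+1}$.

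Add $s_r$ environments $(tA,\omega)$ with generic $(A,\omega)$, and divide their equations by $t^r$. On matrices supported on $\mathcal S_r$, these equations converge as $t\to0$ to the equations $\phi^r_{ij}=0$. By Lemma 2 and the counts above, the limiting equations force all entries in $\mathcal S_r\setminus\mathcal S_{r+1}$ to vanish. The earlier environments force the rest to vanish. Injectivity is an open condition, so it persists for small $t\ne0$.

Hence some choice of $s_0+s_1+s_2=c^2+5c+5$ environments gives an injective system on $\mathcal S_0$. In the triangle-free case $s_0+s_1=2c+2$ suffice. A maximal minor of the system is then a nonzero rational function over $\mathbb Q$, and it cannot vanish at algebraically independent parameters. ∎

### C.3 Step 3. From local to global identification

We prove Theorem 3(a). Delete the algebraically dependent parameters, which form a null set. Consider two remaining models in the class with the same observed covariances. Their mixing matrices have the same column space, so $H'=HR$ for an invertible $R$, and their latent covariances satisfy $\Sigma_e=R\Sigma'_eR^\top$.

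**Equality of the covariance models.** For the first graph, let $W$ be the real Zariski closure of the image of

$$\Psi(U,\theta^{(1)},\dots,\theta^{(K)})=\big(U\Sigma(\theta^{(e)})U^\top\big)_{e\in[K]}.$$

It is invariant under simultaneous congruence. Fact (F3) applies at the true parameters with a generic $U$, and by this invariance its conclusion also holds at $U=I$.

Consider the slice

$$F=\{\Sigma:(\Sigma_1,\dots,\Sigma_{K-1},\Sigma)\in W\}\supseteq\mathcal M.$$

Suppose $\dot\Sigma$ is annihilated by the differentials at $\Sigma_K$ of all equations of this slice. By (F3), there are a matrix $\Delta$ and vectors $\zeta_e$ tangent to $\mathcal M$ at $\Sigma_e$ such that

$$\Delta\Sigma_e+\Sigma_e\Delta^\top+\zeta_e=\begin{cases}0,&e<K,\\ \dot\Sigma,&e=K.\end{cases}$$

Proposition 2, applied to the first $K-1$ environments, gives $\Delta\in\mathfrak a$. Hence $\dot\Sigma$ is tangent to $\mathcal M$.

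We can therefore choose $\mathrm{codim}\,\mathcal M$ equations of $F$ with independent differentials at $\Sigma_K$. Locally they define a manifold containing $\mathcal M$ and having the same dimension. Thus $F=\mathcal M$ near $\Sigma_K$.

The tuple $(\Sigma'_e)_e$ lies in $W$. Its parameters are algebraically independent and $W$ has rational equations, so $(\mathcal M')^K\subseteq W$. Congruence by $R$ gives $R\mathcal M'R^\top\subseteq F$.

It follows that $f_{ij}(R\Sigma'(\theta)R^\top)=0$ for all $\theta$ near the second model's $K$th parameter. By analyticity this holds for all $\theta$, so $R\mathcal M'R^\top\subseteq\mathcal M$. Exchanging the models gives

$$R\mathcal M'R^\top=\mathcal M.\tag{9}$$

**The form of $R$.** By Proposition 2, the generator of any one-parameter group preserving $\mathcal M$ belongs to $\mathfrak a$. Diagonal scalings preserve $\mathcal M'$, so (9) gives $RE_{kk}R^{-1}\in\mathfrak a$ for every $k$.

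Choose a permutation $\pi$ with $(R^{-1})_{k,\pi(k)}\ne0$ for all $k$. The $(a,\pi(k))$ entry of $RE_{kk}R^{-1}$ is $R_{ak}(R^{-1})_{k,\pi(k)}$. Thus $R_{ak}\ne0$ implies $(a,\pi(k))\in\mathcal I$. After relabelling the second model by $\pi$, we have $R\in\mathfrak a$.

For distinct $a,b,k$, the commutator of $I+sE_{ab}$ and $I+E_{bk}$ is $I+sE_{ak}$. Hence $\mathcal I$ is transitive, $\mathfrak a$ is an algebra, and $R^{-1}\in\mathfrak a$.

Elements of $\mathfrak a$ near $I$ are products of diagonal matrices and elementary matrices in $\mathfrak a$, so they preserve $\mathcal M$. For $\Sigma\in\mathcal M$, the numerator of $f_{ij}(U\Sigma U^\top)$ is a polynomial in $U$, and therefore vanishes on all of $\mathfrak a$. Thus both $R$ and $R^{-1}$ map $\mathcal M$ into itself. By (9), $\mathcal M'=\mathcal M$, and the models are equivalent. ∎

### C.4 Step 4. Lower bounds

Suppose the maps $\Psi$ of two DAGs, restricted to invertible $U$ and positive variances, take a common value at points where both are submersions. Fix any null exceptional sets. By Fubini's theorem in submersion coordinates, almost every nearby value has a non-exceptional preimage under each map. The two DAGs then cannot be distinguished. Appending isolated nodes, with the same variances in both models, preserves this conclusion.

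*Proof of Theorem 3(b).* Put $n=c+2$ and $s=\lfloor c/2\rfloor$. The complete DAG on $n$ nodes parametrizes all positive definite matrices diffeomorphically. Delete the edge from $j=s+1$ to $i=s+2$. Both graphs belong to $\mathcal C_c$, and the smaller model is the smooth hypersurface $f_{ij}=0$.

Here $\eta=\varepsilon_j$. By (7), every off-diagonal position $(a,b)$ with $a\le s+2$ and $b\ge s+1$ appears in $\phi_{ij}$. Their number is

$$N=(s+2)(n-s)-2=\lfloor(c+4)^2/4\rfloor-2.$$

By Lemma 2, the linear forms $\phi_{ij}(\theta;\cdot)$ span a space of dimension at least $N$. For $K\le N$, choose $K$ independent ones. The image of $d\Psi$ then contains every direction normal to $\mathcal M^K$, as well as its tangent space. So $\Psi$ is a submersion, and the two graphs cannot be distinguished. Their skeletons have different numbers of edges. ∎

*Proof of Theorem 3(c).* Sufficiency is the triangle-free case of (a) with $c=1$.

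For necessity, take any $K\le4$ positive definite $3\times3$ matrices $\Sigma_e$. The symmetric matrices $J$ with $\mathrm{tr}(J\Sigma_e)=0$ for all $e$ form a space of dimension at least two. The determinant is odd on this space, so it vanishes at some $J\ne0$. This $J$ is indefinite, because $\mathrm{tr}(J\Sigma_1)=0$. Hence $J=xy^\top+yx^\top$ with $x,y$ linearly independent, and $x^\top\Sigma_ey=0$ for every $e$.

In a common basis, all the matrices therefore belong to the collider model $1\to3\leftarrow2$. Applying the same argument to their inverses shows that, in another common basis, they belong to the chain model.

Both maps $\Psi$ are thus onto. By Sard's theorem they have a common regular value. The chain and the collider are forests and are not Markov equivalent under any relabelling. ∎

## D Proof of Theorem 4

Since $L^{(1)}=L^{(e)}T^{(e)}$,

$$\hat T^{(e)}-T^{(e)}=(\hat L^{(e)})^+\big\{(\hat L^{(1)}-L^{(1)})-(\hat L^{(e)}-L^{(e)})T^{(e)}\big\}.$$

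Its norm is at most $\delta_1$. Thresholding therefore recovers the zero patterns, and hence the matching and the order.

Let $P_e$ and $\hat P_e$ project onto $\mathrm{col}(L_S^{(e)})$ and its estimate. They have equal rank, so

$$\|\hat P_e-P_e\|=\big\|(I-\hat P_e)(L_S^{(e)}-\hat L_S^{(e)})(L_S^{(e)})^+\big\|\le\delta/\sigma.$$

Stack the matrices $K^{-1/2}(I-P_e)$ into $N_S$, and define $\hat N_S$ likewise. Then $N_S^\top N_S=I-\bar P_S$ and $\|\hat N_S-N_S\|\le\delta/\sigma$. By Weyl's inequality, thresholding gives the correct dimension for each examined intersection. The algorithm consequently makes the same decisions as in the noiseless run.

A unit vector $x$ in an estimated intersection satisfies $\|\hat N_Sx\|\le\delta/\sigma$, and so $\|N_Sx\|\le2\delta/\sigma$. Its distance from $\mathcal V(S)$ is at most $2\delta/(\sigma\epsilon)$. The same bound holds for the difference of the two projectors, because their ranks agree.

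The matrix in Step 4 is thus within $4\delta/(\sigma\epsilon)$ of the rank-one projector onto the noiseless output. The Davis–Kahan inequality bounds the sine of the angle between leading eigenvectors by twice the perturbation norm divided by the eigengap (Yu et al., 2015). Here the gap is one, which gives the result. ∎
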